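\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\p}{{\mathbf P}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\B}{{\mathbf B}}
\newcommand{\W}{{\mathbf W}}
\newcommand{\J}{{\mathbf J}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title[Involutions and a binary code from a conic]
{Involutions and the Binary Code of Secant Lines and External Points of a Conic in $PG(2,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a conic in $PG(2,q)$, $q$ odd, and let $\B$ be the incidence matrix of its secant lines and external points. Sin, Wu and Xiang determined the null space of $\B$ in characteristic $2$ as a module for $PSL(2,q)$, and so proved a dimension formula conjectured by Droms, Mellinger and Meyer. We give a short proof of their theorem. It rests on one congruence: modulo $2$, and up to a multiple of the all-one matrix, $\B^2$ is the matrix of the sum of the involutions of $PSL(2,q)$. The eigenvalues of this sum can be read from one column of the character table.
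\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be an odd prime power, and let $\OO$ be the conic in $PG(2,q)$ defined by the quadratic form
\[
Q(X_0,X_1,X_2)=X_1^2-X_0X_2 .
\]
A line is a \emph{secant}, a \emph{tangent} or a \emph{passant} if it contains two, one or no points of $\OO$. A point off $\OO$ is \emph{external} if two tangents pass through it, and \emph{internal} if none does. Write $E$ for the set of external points. The polarity $\perp$ of $\OO$ matches $E$ with the set of secants. So the incidence matrix $\B$ of secants and external points can be indexed by $E\times E$, with $\B_{\p,\p'}=1$ when $\p'\in\p^\perp$ and $\B_{\p,\p'}=0$ otherwise. In this form it is symmetric.

Droms, Mellinger and Meyer \cite{DMM} studied the $\Ff_2$-null space $\mathcal L$ of $\B$ as a low-density parity-check code. They conjectured that
\begin{equation}\label{conj}
\dim_{\Ff_2}\mathcal L=
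\begin{cases}
\frac{(q-1)^2}{4}+1, & \text{if } q\equiv 1\pmod 4,\\[2pt]
\frac{(q-1)^2}{4}-1, & \text{if } q\equiv 3\pmod 4.
\end{cases}
\end{equation}

The stabilizer $G$ of $\OO$ in $PGL(3,q)$ is isomorphic to $PGL(2,q)$. Let $H\cong PSL(2,q)$ be its subgroup of index $2$, and let $F$ be an algebraic closure of $\Ff_2$. Since $H$ preserves incidence and commutes with $\perp$, the matrix $\B$ defines an endomorphism
\[
\phi:F^E\to F^E,\qquad \p\mapsto\sum_{\p'\in\p^\perp\cap E}\p',
\]
of the permutation $FH$-module $F^E$. Sin, Wu and Xiang \cite{SWX} proved \eqref{conj} by decomposing $\Ker(\phi)$ into simple modules. Their main theorem is Theorem~\ref{main} below. To prove it they show that $\B^5\equiv\B\pmod 2$, calculate coefficients of the idempotents of all $2$-blocks of $H$, and find the parities of the intersections of the conjugacy classes of $H$ with several families of subsets of $H$. Wu \cite{Wu} and Madison and Wu \cite{MW} went on to settle the companion conjectures of \cite{DMM}, again by finite geometry and block theory.

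In this paper we prove the same theorem, for all odd $q$, without any of these three steps. The new ingredient is the identity
\begin{equation}\label{key}
\phi^2=\Omega+\eps\J\quad\text{on } F^E,
\end{equation}
where $\Omega$ is the sum of the involutions of $H$, $\J$ is the all-one matrix, and $\eps$ is $1$ for $q\equiv1\pmod 4$ and $0$ for $q\equiv 3\pmod 4$. Being a class sum, $\Omega$ acts as a scalar on each irreducible complex representation. The scalar is $0$ for the characters of $2$-defect zero and is odd for all the others, and this is enough to locate $\Ker(\phi)$. Apart from elementary facts about conics, we quote only part of the ordinary character table of $H$ and the Brauer--Nesbitt theorem on characters of defect zero. Both are also used in \cite{SWX}.

Two ideas are taken from \cite{SWX}: studying the code through the homomorphism $\phi$, and obtaining the simple summands by reducing modulo $2$ the defect zero constituents of $\Cc^E$, whose multiplicities are found by Frobenius reciprocity. The link between involutions and defect zero is also known. Murray \cite{Mur} showed that, for any finite group in characteristic $2$, the sum of the block idempotents of defect zero is $(1+\Omega)^3$. We shall not need his theorem.

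The paper is arranged as follows. Section~2 proves \eqref{key}. Section~3 gives the eigenvalues of $\Omega$, and Section~4 finds its kernel on $F^E$. The main theorem is deduced in Section~5. The character values that we use are listed in the Appendix. Throughout, $\delta=\pm1$ is defined by $q\equiv\delta\pmod 4$, so that $\eps=(1+\delta)/2$. Thus $-1$ is a square in $\Ff_q$ exactly when $\eps=1$.

\section{Geometric Results}

For $\p,\p'\in E$, let $\W_{\p,\p'}$ be the number of involutions of $H$ that map $\p$ to $\p'$. Then $\W$ is the matrix of $\Omega\in\Zz H$ acting on $\Zz^E$, and \eqref{key} is a restatement of the following theorem, which is the aim of this section.

\begin{Theorem}\label{square}
$\B^2\equiv\W+\eps\J\pmod 2$.
\end{Theorem}

\subsection{The conic and its involutions}

We use the following standard facts \cite[Chapters 7 and 8]{Hir}. A point $\langle v\rangle$ is external if $Q(v)$ is a nonzero square and internal if $Q(v)$ is a nonsquare. There are $q(q+1)/2$ external points and $q(q-1)/2$ internal points, and each secant contains $(q-1)/2$ points of either kind.

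We work in the classical model in which $\Ff_q^3$ is the space $V$ of $2\times2$ matrices of trace zero:
\[
(x_0,x_1,x_2)\longleftrightarrow\begin{pmatrix}x_1&-x_0\\ x_2&-x_1\end{pmatrix}.
\]
Let $(u,v)$ be the symmetric bilinear form with $(v,v)=Q(v)$; it defines $\perp$. Identifying scalars with scalar matrices, we have
\begin{equation}\label{cliff}
v^2=Q(v)=-\det v,\qquad uv+vu=2(u,v)\qquad(u,v\in V).
\end{equation}
The group $G=PGL(2,q)$ acts on $V$ by conjugation, preserving $Q$, and $H$ consists of the elements represented by matrices of square determinant.

\begin{Lemma}\label{inv}
The involutions of $G$ correspond bijectively to the points $\R=\langle r\rangle$ off $\OO$. The involution belonging to $\R$ is
\begin{equation}\label{refl}
\sigma_\R(v)=\frac{2(v,r)}{Q(r)}\,r-v,
\end{equation}
and it lies in $H$ if and only if $-Q(r)$ is a square. Hence the involutions of $H$ belong to the external points if $\eps=1$ and to the internal points if $\eps=0$. Their number is the odd integer $q(q+\delta)/2$.
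\end{Lemma}

\begin{proof}
Since $g^2=\tr(g)g-\det g$, a matrix $g\in GL(2,q)$ represents an involution of $G$ exactly when $\tr(g)=0$. So the involutions are represented by the $r\in V$ with $Q(r)\ne0$, taken up to scalars. By \eqref{cliff}, $rvr^{-1}=2(v,r)r^{-1}-v$ and $r^{-1}=r/Q(r)$, which gives \eqref{refl}. The remaining assertions follow from $\det r=-Q(r)$.
\end{proof}

\subsection{The proof of Theorem~\ref{square}}

Let $\p,\p'\in E$. The $(\p,\p')$-entry of $\B^2$ is the number of external points in $\p^\perp\cap\p'^\perp$.

Suppose first that $\p=\p'$. This number is then $(q-1)/2$. By \eqref{refl}, $\sigma_\R$ fixes $\p$ if and only if $\R\in\p^\perp$ or $\R=\p$. So $\W_{\p,\p}=(q-1)/2+\eps$ by Lemma~\ref{inv}, and the congruence holds on the diagonal.

Now let $\p\ne\p'$. Write $\p=\langle u\rangle$ and $\p'=\langle v\rangle$ with $Q(u)=Q(v)=1$, and put $t=(u,v)$.

Consider $w=uv-t=t-vu$. It has trace zero, as $2w=uv-vu$, and it is nonzero, as $v\ne tu$. From $u^2=v^2=1$ we get $uw+wu=vw+wv=0$. Hence $\p^\perp\cap\p'^\perp$ is the point $\langle w\rangle$. Moreover $Q(w)=(uv-t)(t-vu)=t^2-1$. Therefore
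\begin{equation}\label{Bentry}
(\B^2)_{\p,\p'}=
\begin{cases}
1,&\text{if $t^2-1$ is a nonzero square},\\
0,&\text{otherwise}.
\end{cases}
\end{equation}

If $\sigma_\R$ maps $\p$ to $\p'$, then $\sigma_\R(u)=\pm v$, and \eqref{refl} shows that $\R=\langle u\pm v\rangle$. Conversely, the vector $r=u\pm v$ satisfies $Q(r)=2(1\pm t)=2(u,r)$. When this is nonzero, \eqref{refl} gives $\sigma_{\langle r\rangle}(u)=r-u=\pm v$. The points $\langle u+v\rangle$ and $\langle u-v\rangle$ are distinct. So by Lemma~\ref{inv}, $\W_{\p,\p'}$ is the number of entries of the pair
\[
\bigl(-2(1+t),\,-2(1-t)\bigr)
\]
that are nonzero squares.

If $t=\pm1$, these entries are $0$ and $-4$. Then $\W_{\p,\p'}=\eps$, while $(\B^2)_{\p,\p'}=0$, as required. If $t\neq\pm1$, the entries have the nonzero product $-4(t^2-1)$, so $\W_{\p,\p'}$ is odd exactly when $-(t^2-1)$ is a nonsquare. By \eqref{Bentry}, this happens exactly when $(\B^2)_{\p,\p'}=1$ if $\eps=0$, and exactly when $(\B^2)_{\p,\p'}=0$ if $\eps=1$. This proves the theorem.\qed

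\section{The Group Algebra of $H$}

Put $m=(q-2+\delta)/4$, and let $\chi_1,\dots,\chi_m$ be the irreducible characters of $H$ of degree $q-\delta$ (see the Appendix).

\begin{Lemma}\label{scalar}
On an irreducible representation of $H$ with character $\chi$, the element $\Omega$ acts as $0$ if $\chi$ is one of $\chi_1,\dots,\chi_m$, and as an odd integer otherwise.
\end{Lemma}

\begin{proof}
By Schur's lemma the central element $\Omega$ acts as a scalar. Taking traces, this scalar is
\[
\frac{q(q+\delta)}{2}\cdot\frac{\chi(\sigma)}{\chi(1)},
\]
where $\sigma$ is an involution. For the five columns of the table in the Appendix, it equals $q(q+\delta)/2$, $\delta(q+\delta)/2$, $\pm q$, $\pm q$ and $0$ respectively. Both $q$ and $(q+\delta)/2$ are odd.
\end{proof}

Let $S$ be a complete discrete valuation ring of characteristic $0$, with maximal ideal $\mathfrak m$ and residue field $F$, which contains the $|H|$-th roots of unity. (Adjoin these roots to the ring of Witt vectors of $F$.) Its fraction field is a splitting field for $H$, and we regard characters as taking values in $S$. We need the following case of a theorem of Brauer and Nesbitt \cite{BN}; see \cite[\S16.4, Proposition~46]{Ser}.

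\begin{Theorem}\label{BN}
Let $L$ be an $SH$-module, free of finite rank over $S$, that affords an irreducible character $\chi$. If $|H|/\chi(1)$ is odd, then $L/\mathfrak mL$ is a simple projective $FH$-module.
\end{Theorem}

The theorem applies to each $\chi_i$, because $|H|/\chi_i(1)=q(q+\delta)/2$ is odd. For the same reason, the orthogonal central idempotents
\[
e_i=\frac{\chi_i(1)}{|H|}\sum_{h\in H}\chi_i(h^{-1})h\quad(1\le i\le m),\qquad e_0=1-\sum_{i=1}^m e_i
\]
lie in $SH$. They therefore act on $F^E=S^E/\mathfrak mS^E$.

\section{The Permutation Module}

\begin{Lemma}\label{mult}
Each $\chi_i$ has multiplicity one in the permutation character of $H$ on $E$.
\end{Lemma}

\begin{proof}
Let $K$ be the stabilizer in $H$ of the external point spanned by $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. It is the image of the group of diagonal and antidiagonal matrices in $SL(2,q)$. The diagonal matrices give a cyclic group $T$ of order $(q-1)/2$. The antidiagonal ones have trace zero, and give $(q-1)/2$ involutions. Thus $|K|=q-1$ and $|H:K|=|E|$, so $H$ is transitive on $E$. By Frobenius reciprocity, and since $\chi_i$ vanishes on involutions, the multiplicity is
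\[
\frac1{q-1}\sum_{g\in K}\chi_i(g)=\frac1{q-1}\sum_{g\in T}\chi_i(g).
\]
By \eqref{torus}, the last sum is $\chi_i(1)=q-1$ if $\delta=1$, and $\chi_i(1)-2=q-1$ if $\delta=-1$.
\end{proof}

\begin{Proposition}\label{kerOmega}
The modules $N_i=e_iF^E$, $1\le i\le m$, are pairwise nonisomorphic simple projective $FH$-modules of dimension $q-\delta$. The kernel of $\Omega$ on $F^E$ is $N_1\oplus\dots\oplus N_m$.
\end{Proposition}

\begin{proof}
We have $S^E=\bigoplus_{i=0}^m e_iS^E$. Each summand $e_iS^E$ is free over $S$, and its reduction modulo $\mathfrak m$ is $e_iF^E$.

Let $i\ge1$. By Lemma~\ref{mult}, $e_iS^E$ affords $\chi_i$. So $N_i$ has dimension $q-\delta$, it is simple and projective by Theorem~\ref{BN}, and it is annihilated by $\Omega$ by Lemma~\ref{scalar}. Since $e_i$ acts as $1$ on $N_i$ and as $0$ on $N_j$ for $j\ne i$, no two of these modules are isomorphic.

None of the $\chi_i$ occurs in the character of $e_0S^E$. By Lemma~\ref{scalar}, the determinant of $\Omega$ on $e_0S^E$ is a product of odd integers. Hence $\Omega$ is invertible on $e_0F^E$.
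\end{proof}

\section{The Main Theorem and Its Proof}

Let $\one\in F^E$ be the all-one vector. It spans a trivial submodule.

\begin{Theorem}[Sin, Wu and Xiang \cite{SWX}]\label{main}
\leavevmode
\begin{itemize}
\item[(i)] If $q\equiv1\pmod4$, then
\[
\Ker(\phi)=\langle\one\rangle\oplus N_1\oplus\dots\oplus N_{(q-1)/4},
\]
where the $N_i$ are pairwise nonisomorphic simple projective $FH$-modules of dimension $q-1$.
\item[(ii)] If $q\equiv3\pmod4$, then
\[
\Ker(\phi)=N_1\oplus\dots\oplus N_{(q-3)/4},
\]
where the $N_i$ are pairwise nonisomorphic simple projective $FH$-modules of dimension $q+1$.
\end{itemize}
\end{Theorem}

\begin{proof}
Since $H$ has an odd number of involutions, $\Omega\one=\one$, and so $\one\notin\Ker(\Omega)$. By Proposition~\ref{kerOmega}, it remains to prove that
\[
\Ker(\phi)=\langle\eps\one\rangle+\Ker(\Omega).
\]
Let $s:F^E\to F$ be the sum of the coordinates, a homomorphism to the trivial module. Theorem~\ref{square} says that
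\begin{equation}\label{final}
\phi^2(x)=\Omega x+\eps s(x)\one\qquad(x\in F^E).
\end{equation}

If $\phi(x)=0$, then \eqref{final} gives $\Omega\bigl(x+\eps s(x)\one\bigr)=0$. Hence $x\in\langle\eps\one\rangle+\Ker(\Omega)$.

Conversely, $\phi(\eps\one)=\eps\frac{q-1}{2}\one=0$. Each $N_i$ is simple of dimension greater than $1$, so $s$ vanishes on it, and \eqref{final} gives $\phi^2(N_i)=0$. Also $\phi$ commutes with $e_i$, so it maps $N_i$ into itself. A nilpotent endomorphism of a simple module is zero, and therefore $\phi(N_i)=0$. Thus $\Ker(\Omega)\subseteq\Ker(\phi)$.
\end{proof}

\begin{Corollary}
The dimension of the binary code $\mathcal L$ is given by \eqref{conj}.
\end{Corollary}

\begin{proof}
The nullity of $\B$ is the same over $\Ff_2$ as over $F$. By Theorem~\ref{main} it is $1+(q-1)^2/4$ if $q\equiv1\pmod 4$, and $(q-3)(q+1)/4=(q-1)^2/4-1$ if $q\equiv3\pmod 4$.
\end{proof}

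\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The following facts are part of the character table of $H=PSL(2,q)$, which is due to Jordan \cite{Jor} and Schur \cite{Sch}. The full table is reproduced in the appendix of \cite{SWX}. The involutions of $H$ form one conjugacy class, and the irreducible characters are as follows.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Degree & $1$ & $q$ & $\frac{q+\delta}{2}$ & $q+\delta$ & $q-\delta$\\
\hline
Number of characters & $1$ & $1$ & $2$ & $\frac{q-4-\delta}{4}$ & $\frac{q-2+\delta}{4}$\\
\hline
Value at an involution & $1$ & $\delta$ & $\pm1$ & $\pm2$ & $0$\\
\hline
\end{tabular}
\end{center}

Let $T$ be the image in $H$ of the diagonal subgroup of $SL(2,q)$, and let $\chi_i$ be an irreducible character of degree $q-\delta$. For $1\ne g\in T$,
\begin{equation}\label{torus}
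\chi_i(g)=
\begin{cases}
0,&\text{if }\delta=1,\\
\theta_i(g)+\theta_i(g)^{-1},&\text{if }\delta=-1,
\end{cases}
\end{equation}
where $\theta_i$ is a nontrivial linear character of $T$.

\end{document}
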